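# Statistical model of a superfluid solid with dilute random dislocations

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum crystal is considered that is threaded by infinite straight dislocations of two perpendicular directions, placed independently with a small density $p$. The cores are Luttinger liquids exchanging atoms with the insulating crystal. The model is treated without averaging the Hamiltonian over configurations and without mean-field approximations. If the Luttinger parameter exceeds one, Bose–Einstein condensation is proved to occur at positive temperature, however dilute the dislocations and however weak the exchange. Matching upper and lower bounds show that the condensation temperature is of order $p\ln(1/p)$. The logarithm comes from tunneling between cores that do not intersect. The low-temperature condensate fraction of the cores lies between two positive powers of $p$.

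*Keywords*: Quantum crystals, Dislocation networks, Luttinger liquid, Bose–Einstein condensation, Correlation inequalities

## 1. Introduction

In a perfect crystal of $^4$He, both vacancies and interstitials cost a finite energy [1]. The search for a superfluid solid has therefore turned to extended defects, as described in the reviews [2,3].

Yukalov and Yukalova [4] proposed a statistical model in which liquid-like regions are scattered at random inside a crystal. They averaged over the configurations of these regions and treated the two phases in the self-consistent harmonic and Hartree–Fock–Bogolubov approximations. At zero temperature they found numerically a range of parameters with a Bose condensate, a range that excludes hcp $^4$He; see also [5]. Their averaging retains only the volume fraction of the liquid. It cannot tell whether the liquid regions share a common phase, or up to what temperature. This matters because the realistic fraction of atoms in the cores, by their estimate, is only $10^{-10}$–$10^{-8}$.

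The geometry is retained in the network theory of Shevchenko [6,3]. It gives $T_c\sim J/l$ for cores of stiffness $J$ joined into segments of length $l$. With the usual identification of $l$ with the dislocation spacing [7], this means $T_c\propto p^{1/2}$. Random networks have been studied in Ginzburg–Landau theory [8,9]. Meier, Wallin and Teitel [10] simulated a classical XY model on dense random lines. On the rigorous side, Dario and Garban [11] proved order for classical XY models on percolation clusters and Poisson–Voronoi graphs. Their results do not cover quantum cores or disorder correlated along infinite lines.

In the present paper, the existence of the superfluid solid is proved for a quantum model with frozen random dislocations, and its temperature range is determined up to a constant factor. As in [4], a solid is called superfluid when its liquid-like part has a Bose condensate. The law obtained, $T_c\asymp p\ln(1/p)$, has a simple meaning. Tunneling decays exponentially with distance, so two cores are in effective contact when they pass within a distance of order $\ln(1/T)$. Such contacts are spaced along a core by $l\sim1/[p\ln(1/T)]$.

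The proof of order builds on the path estimator of Abbe et al. [12], brought into statistical mechanics by Garban and Spencer [13]. Here noise is placed only on the tunneling contacts, and the quantum fluctuations of the cores are integrated explicitly. The proof of disorder is a multiscale argument in the spirit of Campanino and Klein [14].

Section 2 collects the inequalities that are needed. Section 3 defines the model, states the theorem and proves it. Section 4 concludes. We put $\hbar=k_B=1$ and take the lattice spacing as the unit of length.

## 2. Mathematical preliminaries

Let each variable $X_q$ be the sum of a member of a centered Gaussian family and an integer combination of independent uniform angles. For a finite positive measure $\mathcal J$ and real shifts $y_q$, let $\langle\cdot\rangle_y$ be the average with the additional weight
$$
\exp\int \cos(X_q-y_q)\,\mathcal J(dq).
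$$
The following is a version of the inequalities of Ginibre [15], Messager, Miracle-Solé and Pfister [16], and Fröhlich and Park [17].

**Lemma.** For any shifts,
$$
|\langle e^{iX_0}\rangle_y|\le\langle\cos X_0\rangle_0 . \tag{1}
$$
The right-hand side does not increase when $\mathcal J$ is lowered, or when the Gaussian covariance is enlarged as a quadratic form.

*Proof.* Modulo $2\pi$, two independent copies of $X$ can be written as $\xi-\eta$ and $\xi+\eta$. Here $\xi$ and $\eta$ are independent, and each has half the covariance and its own uniform angles. Put $\xi'=\xi-y/2$ and $\eta'=\eta-y/2$. Up to a positive factor, $\langle\cos X_0\rangle_0-\langle\cos(X_0-y_0)\rangle_y$ equals
$$
\mathbb E\Big[\sin\xi'_0\,\sin\eta'_0\,\exp\Big(2\int\cos\xi'_q\cos\eta'_q\,\mathcal J(dq)\Big)\Big].
$$
Expanding the exponential gives a sum of integrals of squares. Since $y_0$ is arbitrary, (1) follows.

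A coupling is lowered by splitting it into two halves with opposite shifts. A covariance is enlarged by adding independent Gaussian noise, which produces a convex combination of shifted averages. Both cases thus reduce to (1). $\square$

Three published results will also be used.

*Complex shifts* [18]. Let a field $\varphi$ have Gaussian weight $e^{-Q(\varphi)/2}$, and let the $X_q$ be differences of its values. For a real function $\chi$, with corresponding differences $\chi_q$,
$$
\langle\cos X_0\rangle_0\le\exp\Big\{-|\chi_0|+\tfrac12Q(\chi)+\int(\cosh\chi_q-1)\,\mathcal J(dq)\Big\}. \tag{2}
$$

*The Lieb–Rivasseau inequality* [19]. Let $G$ be the two-point function of a classical XY ferromagnet with pair couplings, and $G_A$ that of a subgraph $A$. For $\alpha\in A$ and $\alpha''\notin A$,
$$
G(\alpha,\alpha'')\le\sum_{\alpha'}G_A(\alpha,\alpha')\,G(\alpha',\alpha''), \tag{3}
$$
where $\alpha'$ runs over the spins of $A$ having a bond that is not in $A$. Periodic Gaussian (Villain) bonds are allowed, being limits of chains of XY bonds.

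*Unpredictable paths* [20]. There is a process $S_q$ on $\mathbb Z$, with $S_0=0$ and steps $\pm1$, such that for all $q,q',s$
$$
\mathbb P(S_{q+q'}=s\mid S_0,\dots,S_q)\le C(1+q')^{-3/4}. \tag{4}
$$

## 3. Superfluid solid

### 3.1. General relations

The crystal sites are $\mathbf r\in\mathbb Z^3$, with distances taken in the maximum norm. Each lattice line parallel to $\mathbf e_1$ or $\mathbf e_2$ carries a dislocation core with probability $p$, independently of the others. A core site $\alpha$ is a pair consisting of a core $\ell$ and a point $\mathbf r_\alpha\in\ell$. The Hamiltonian is $H=H_{sol}+H_{liq}+H_{ex}$.

The solid is described by its interstitials and vacancies, which are bosons with a gap $\Delta$:
$$
H_{sol}=\sum_{\mathbf r,\mathbf r'}h(\mathbf r,\mathbf r')\big(\hat a^\dagger_{\mathbf r}\hat a_{\mathbf r'}+\hat b^\dagger_{\mathbf r}\hat b_{\mathbf r'}\big),\qquad h=\Delta-t\nabla^2 , \tag{5}
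$$
where $\nabla^2$ is the lattice Laplacian. Each core is a harmonic quantum fluid [21], with a real phase $\varphi_\alpha$ and density fluctuation $\hat n_\alpha=i\,\partial/\partial\varphi_\alpha$:
$$
H_{liq}=\frac u2\sum_\alpha\hat n_\alpha^2+\frac J2\sum_{\langle\alpha\alpha'\rangle}(\varphi_\alpha-\varphi_{\alpha'})^2 . \tag{6}
$$
The last sum is over neighbors on the same core. An atom leaving a core becomes an interstitial or fills a vacancy:
$$
H_{ex}=-g\sum_\alpha\big[(\hat a^\dagger_{\mathbf r_\alpha}+\hat b_{\mathbf r_\alpha})e^{i\varphi_\alpha}+\text{h.c.}\big]. \tag{7}
$$

The parameters $\Delta,t,u,J,g$ are positive. They define the Luttinger parameter $K$, the inverse tunneling length $\kappa$, and a stiffness $J_*$:
$$
K=\pi\sqrt{J/u},\qquad 2t(\cosh\kappa-1)=\Delta,\qquad J_*=J+\frac{g^2t}{\Delta^2}.
$$

The Hamiltonian is $2\pi$-periodic in the overall phase of each core, and traces are taken per period. For a fixed configuration of dislocations, keep the core sites in a cube $\Lambda$ and consider the Gibbs average
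$$
G(\alpha,\alpha')=\langle e^{-i\varphi_\alpha}e^{i\varphi_{\alpha'}}\rangle
$$
at temperature $T=1/\beta$. By the Lemma and representation (9) below, it is nonnegative and increases with $\Lambda$. From now on $G$ denotes its infinite-volume limit.

The condensate fraction of the liquid is
$$
n_0=\lim_{\Lambda\to\mathbb Z^3}\frac1{(2p|\Lambda|)^2}\;\overline{\sum_{\alpha,\alpha'\in\Lambda}G(\alpha,\alpha')}, \tag{8}
$$
where the bar is the average over dislocations. The limit exists because the averaged kernel is translation invariant and positive definite.

**Theorem.** Fix $\Delta,t,u,J,g>0$. For all sufficiently small $p>0$, the following hold.

(i) If $K>1$, then $n_0\ge p^{1/(K+1)}$ for all
$$
0<T\le c(K)\,\frac J\kappa\;p\ln\frac1p .
$$
Here $c(K)>0$ depends only on $K$, and is an absolute constant for $K\ge2$.

(ii) There is an absolute constant $C_0$ such that, for
$$
T\ge C_0\,\frac{J_*}\kappa\;p\ln\frac1p ,
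$$
almost surely $G(\alpha,\alpha')\to0$ as $\alpha'\to\infty$. In particular, $n_0=0$.

(iii) At all temperatures $n_0\le p^{\vartheta}$, with $\vartheta>0$ independent of $p$ and $T$.

The proof occupies Secs. 3.2–3.6. In Secs. 3.3 and 3.4, the positive constants $c,C$ depend only on $K$ and are uniform for $K\ge2$. In Sec. 3.5 they are absolute. How small $p$ must be may depend on all five parameters.

### 3.2. Solid-state phase

The oscillators (5) enter (7) linearly and can be integrated out exactly. The $\beta$-periodic paths $\varphi_\alpha(\tau)$ then have the weight
$$
\exp\Big\{-\tfrac12Q(\varphi)+g^2\sum_{\alpha,\alpha'}\int_0^\beta\!\!\int_0^\beta D(\mathbf r_\alpha-\mathbf r_{\alpha'},\tau-\tau')\cos[\varphi_\alpha(\tau)-\varphi_{\alpha'}(\tau')]\,d\tau\,d\tau'\Big\}, \tag{9}
$$
where
$$
Q=\int_0^\beta\Big[\frac1u\sum_\alpha\dot\varphi_\alpha^2+J\sum_{\langle\alpha\alpha'\rangle}(\varphi_\alpha-\varphi_{\alpha'})^2\Big]d\tau,\qquad
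D(\mathbf r,\tau)=\sum_{j\in\mathbb Z}e^{-|\tau+j\beta|h}(0,\mathbf r)\ge0 .
$$
In the free measure, the overall phase of each core is a uniform angle. Hence the Lemma applies.

Put $W(\mathbf r)=h^{-1}(0,\mathbf r)$, so that $\int_0^\beta D\,d\tau=2W$. Fourier transformation gives
$$
\sum_{\mathbf r}W=\frac1\Delta,\qquad \sum_{\mathbf r}r_1^2\,W=\frac{2t}{\Delta^2},\qquad \sum_{r_1,r_2}W(r_1,r_2,z)=\frac{e^{-\kappa|z|}}{2t\sinh\kappa}. \tag{10}
$$
By positivity and cubic symmetry, $W(\mathbf r)\le e^{-\kappa|\mathbf r|}/(2t\sinh\kappa)$.

Let $z\ge0$. In the last sum of (10), the terms with $|\mathbf r|>2z+\mathrm{const}$ therefore contribute at most one half. The largest term is at $r_1=r_2=0$, since $e^{-\tau h}$ factorizes into one-dimensional heat kernels. Consequently,
$$
W(z\mathbf e_3)\ge \mathrm{const}\,(1+z)^{-2}e^{-\kappa z}. \tag{11}
$$

### 3.3. Liquid-like phase

For the lower bound, the cores are compared with a field that is discrete in imaginary time. Let $K>1$ and set
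$$
K'=\frac{K+1}2,\qquad \varepsilon=1-\Big(\frac{K'}K\Big)^2,\qquad \sigma=\frac{K'}\pi,\qquad w=\frac\sigma J .
$$
Suppose $\beta\ge kw$, and take $k$ consecutive time windows of length $w$. On a core with axial coordinate $s$, write $\varphi=m(s,i)+\delta(s,\tau)$, where $m(s,i)$ is the mean over window $i$.

The difference $m(s,i+1)-m(s,i)$ is the integral of $\dot\varphi$ against a tent function of height one and area $w$. These tents sum to at most one, so the Cauchy–Schwarz inequality gives
$$
\sum_i[m(s,i+1)-m(s,i)]^2\le w\int\dot\varphi^2d\tau .
$$
Since $(1-\varepsilon)/(uw)=Jw=\sigma$, it follows that
$$
Q\ge\sigma\sum(\nabla m)^2+\frac\varepsilon u\sum_{s,i}\int_{\text{window }i}\dot\delta^2\,d\tau , \tag{12}
$$
where $\nabla$ is the lattice gradient in $(s,i)$.

Replacing $Q$ by the right-hand side enlarges the covariance, modulo the overall phases, and can only lower $G$. After this replacement, the $\delta$ of different sites and windows are independent of each other and of $m$. Each is a Brownian path minus its mean, with variance at most $uw/(3\varepsilon)\le C$.

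On an infinite core, $m$ is the sum of two independent fields. The first is constant in $i$ and is a random walk in $s$, with step variance $1/(\sigma k)$. The second has covariance
$$
\Gamma(s;i,i')=\frac1{2\sigma k}\sum_{q=1}^{k-1}\frac{e^{-\mu_q|s|}}{\sinh\mu_q}\big[\cos\theta_q(i-i')+\cos\theta_q(i+i'-1)\big],
$$
with $\theta_q=\pi q/k$ and $\sinh(\mu_q/2)=\sin(\theta_q/2)$. For large $k$ and $i,i'\in[k/4,3k/4]$,
$$
-C\le\Gamma\le\frac1{2K'}\ln\frac k{1+|i-i'|}+C,\qquad |\Gamma|\le Ce^{-c|s|/k}\quad(|s|\ge k). \tag{13}
$$

Indeed, the coefficients $e^{-\mu_q|s|}/\sinh\mu_q$ decrease with $q$ and are at most $1/\theta_q+C$. In the first cosine sum, the terms with $q\le k/[\pi(1+|i-i'|)]$ are positive and give at most the logarithm plus a constant. The rest of that sum, and the whole second sum, contribute a bounded amount by summation by parts. The last estimate in (13) follows from $\mu_q\ge cq/k$.

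### 3.4. Existence of condensate

Here we prove part (i).

**Choice of contacts.** Let $B$ be a large constant, fixed below, and put
$$
R=\Big\lfloor\frac{1-1/K'}{5\kappa}\ln\frac1p\Big\rfloor,\qquad p_R=1-(1-p)^R,\qquad k=\Big\lceil\frac{8B}{K'p_R}\Big\rceil,\qquad L=\lceil K'k\rceil .
$$
As $p\to0$, we have $1/(kw)\simeq\pi JpR/(8B)$. Thus $\beta\ge kw$ throughout the range in (i), for a suitable $c(K)$.

Let $\alpha$ lie at height zero, and divide the crystal into layers $jR\le r_3<(j+1)R$. Suppose that $\alpha$ and $\alpha'$ lie on cores $\ell_0,\ell_n$ parallel to $\mathbf e_1$, in layers $0$ and $n$, where $n$ is large and even. Suppose also that their horizontal separation is smaller than the vertical one. Such pairs form a fixed positive fraction of the pairs in (8), so it suffices to treat them.

In the intermediate layers, keep only cores along $\mathbf e_1$ for even $j$ and along $\mathbf e_2$ for odd $j$. Keep at most one core for each horizontal position in a layer. Positions are then occupied independently with probability $p_R$. Any two kept cores in adjacent layers pass one above the other at a distance $z<2R$. Their two closest sites form a *contact*.

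Take $\tau_0=3\kappa R/\Delta$. By (11),
$$
\int_0^{\tau_0}e^{-\tau h}(0,z\mathbf e_3)\,d\tau\ge W(z\mathbf e_3)-\frac{e^{-\Delta\tau_0}}\Delta\ge e^{-2\kappa R-o(R)} .
$$
Only $O(R)$ lags between windows are involved in this integral. Each contact therefore has a lag $d_0=O(R)$ for which
$$
\gamma\equiv2g^2\int_{\text{window }i}\int_{\text{window }i+d_0}D\,d\tau\,d\tau'\ge e^{-2\kappa R-o(R)} .
$$
Also $\gamma\le4g^2w/\Delta$. For each $i\in[k/3,2k/3]$, retain the coupling between window $i$ of the lower site and window $i+d_0$ of the upper site, and call it a *link*. Discard all other couplings in (9), and make the replacement (12).

A given $\delta$ is used at most three times: by an upward link, by a downward link, and by the observable. Give each use its own independent copy with tripled variance. This again enlarges the covariance.

Integration over these copies turns each link into a positive even weight $f(m_{up}-m_{low})$. In the expansion of $f$ in the coupling, all Fourier coefficients are nonnegative. Keeping the first-order term and using $f\le e^\gamma$, we get
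$$
\lambda\equiv\frac{\int f(\omega)\cos\omega\,d\omega}{\int f(\omega)\,d\omega}\ge\frac\gamma2\,e^{-\gamma-uw/\varepsilon}.
$$
Since $k=p^{-1+o(1)}$, the choice of $R$ ensures that, for small $p$,
$$
\lambda^{-2}\le e^{4\kappa R+o(R)}\le k^{1-1/K'} . \tag{14}
$$

**Estimation of the phase difference.** Sample $m$ from its free law. On each link, sample an independent angle $\omega$ with density proportional to $f$, and set $Y=m_{up}-m_{low}-\omega$ modulo $2\pi$. By Bayes' formula, the law of $m$ given all the $Y$ has weight $\prod f(m_{up}-m_{low}-Y)$. This is the comparison model with shifts $Y$.

Let $\Theta$ be the difference of $m$ between $\alpha'$ and $\alpha$ in the middle window. The Lemma gives $|\mathbb E(e^{i\Theta}\mid Y)|\le C\,G(\alpha,\alpha')$, where $C$ accounts for the $\delta$ in the observable. Hence any function $F(Y)$ with $\mathbb E\,e^{-i\Theta}F=1$ yields
$$
G(\alpha,\alpha')\ge c\,(\mathbb E|F|^2)^{-1/2}. \tag{15}
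$$
Our $F$ will use finitely many links. We keep only those, so the limit $\Lambda\to\mathbb Z^3$ simply produces the infinite-core covariances of Sec. 3.3.

A *path* $P$ consists of one core $\ell_j$ in each layer, at horizontal position $s_j$, and one link between each pair of consecutive cores. Let $s_{-1}$ and $s_{n+1}$ be the axial coordinates of $\alpha$ and $\alpha'$. The path runs along $\ell_j$ over the interval $I_j$ with endpoints $s_{j-1},s_{j+1}$. Let $Z_j$ be the increment of $m$ from its point of entry to its point of exit. Along the path,
$$
\sum Y-\Theta=-\sum Z_j-\sum\omega .
$$
Define $F_P=e^{i\sum Y}/\mathbb E\,e^{i(\sum Y-\Theta)}$. Then $\mathbb E\,e^{-i\Theta}F_P=1$, and Gaussian integration gives
$$
\mathbb E\,F_PF_{P'}^*=\prod_{j:\,\ell_j=\ell'_j}e^{\operatorname{Cov}(Z_j,Z'_j)}\prod_{\text{common links}}\lambda^{-2}. \tag{16}
$$
We take $F$ to be the mean of $F_P$ over a random path. Then $\mathbb E|F|^2$ is the mean of (16) over two independent paths.

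**Averaging over links.** At each contact, choose the window $i$ uniformly and independently. For a common core, let $d_j$ be the distance between $I_j$ and $I'_j$.

If $d_j>L$, the random-walk increments are independent, and (13) bounds the covariance by $Ce^{-cd_j/L}$. If $d_j\le L$, the covariance is at most $C(1+|I_j|/L)$ plus two logarithms from (13), one for the two entries and one for the two exits.

Each passage between layers thus carries at most two factors of the form
$$
\Big(\frac k{1+|i-i'+\mathrm{const}|}\Big)^{1/2K'} .
$$
Their product has bounded mean, by the Cauchy–Schwarz inequality and $K'>1$. A common link adds at most $Ck^{-1}k^{1/K'}\lambda^{-2}\le C$, by (14). These constants arise only next to a common core with $d_j\le L$. The two fixed ends contribute $k^{1/K'}$ together. The mean of (16) over links is therefore at most
$$
k^{1/K'}\prod_{j:\,\ell_j=\ell'_j}\exp\big\{C(1+|I_j|/L)\,e^{-cd_j/L}\big\}. \tag{17}
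$$

**Averaging over cores.** Set $b_j=\lfloor s_j/L\rfloor$ for $j=-1,0,n,n+1$. Since $L\gg R$, these values can be interpolated by integers $\bar b_j$ with $|\bar b_{j+2}-\bar b_j|\le1$. Using two independent copies $S^{(0)},S^{(1)}$ of the process (4), put
$$
b_j=\bar b_j+S^{(j\bmod2)}_{\lfloor\min(j,n-j)/2\rfloor}\qquad(0\le j\le n).
$$
Then $|b_{j+1}-b_{j-1}|\le2$.

Call a block of positions $[bL,(b+1)L)$ in a layer *full* if it contains at least $B$ kept cores. Because $p_RL\ge8B$, a block fails to be full with probability at most $e^{-B}$. For $0<j<n$, let $b_j+\zeta_j$ be the first full block with $\zeta_j\ge0$, and choose $\ell_j$ uniformly in it. For the other $j$, put $\zeta_j=0$.

For two paths, write
$$
z_j=\zeta_j+\zeta_j',\qquad \hat z_j=z_{j-1}+z_j+z_{j+1},\qquad V_j=e^{-c(|b_j-b'_j|+|b_{j+1}-b'_{j+1}|)} .
$$
Then
$$
|I_j|/L\le3+\hat z_j,\qquad d_j/L\ge|b_{j+1}-b'_{j+1}|-C(1+\hat z_j).
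$$
Given the blocks, the events $\ell_j=\ell'_j$ for $0<j<n$ are independent. Each has probability at most $1/B$ and requires $|b_j-b'_j|\le z_j$. Using $e^{xy}-1\le ye^x$ for $x\ge0$ and $0\le y\le1$, we bound the mean of (17) by
$$
k^{1/K'}e^{C(1+\hat z_0+\hat z_n)}\prod_{j=1}^{n-1}\Big(1+\frac{V_j}B\,e^{C(1+\hat z_j)}\Big).
$$

Now expand the product and average over dislocations. The $z_j$ belong to different layers and are independent. Each occurs in at most three of the $\hat z_j$. For large $B$, the geometric tail of $\zeta_j$ gives $\overline{e^{3Cz_j}}\le2$. The result is at most
$$
Ck^{1/K'}\exp\Big(\frac CB\sum_jV_j\Big). \tag{18}
$$

It remains to average over $\mathbf S=(S^{(0)},S^{(1)})$ and its copy $\mathbf S'$. We have $\sum_jV_j\le C\sum_{q\ge0}U_q$, where $U_q=e^{-c|\mathbf S_q-\mathbf S'_q|}$. By (4), the conditional mean of $U_{q+q'}$, given both histories up to $q$, is at most $C(1+q')^{-3/2}$. This is summable. Ordering the indices then bounds the $\nu$-th moment of $\sum_qU_q$ by $\nu!\,C^\nu$.

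Fix $B$ so large that the exponential in (18) has mean at most $2$. Then (15) and Jensen's inequality give
$$
\overline{G(\alpha,\alpha')}\ge c\,k^{-1/(K+1)},
$$
uniformly in $n$ and in $\beta\ge kw$. The average here is conditional on the presence of $\ell_0$ and $\ell_n$. Since $k=o(1/p)$, part (i) follows. $\square$

### 3.5. Absence of condensate

Here we prove part (ii). The difficulty is that arbitrarily thick bundles of cores occur, each of infinite length.

**Classical comparison.** Removing the time-dependent modes of $\varphi$ reduces the covariance and can only raise $G$. There remains a classical model, with Villain bonds $\beta J$ along the cores and XY couplings
$$
J_{\alpha\alpha'}=4\beta g^2W(\mathbf r_\alpha-\mathbf r_{\alpha'}).
$$
Its correlations increase with $\beta$.

Let $N_0$ be a large absolute integer. Redefine $R=\lceil8\kappa^{-1}\ln(1/p)\rceil$, and let $L$ be the largest multiple of $R$ with $pLR\le N_0^{-30}$. It suffices to treat $\beta=L/J_*$.

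Divide space into $L\times L\times R$ cells, labeled by $\mathbf x\in\mathbb Z^3$. A cell contains at most $p^{-2}$ core sites. Call a bond *long* if its length exceeds $R$, and *short* otherwise. By the exponential bound on $W$, the long bonds from one cell to cells at distance at least $d$ have total coupling at most
$$
p^{\max(1,d-1)}\le e^{-2d}. \tag{19}
$$

Cut the cores into pieces of $R$ sites, compatibly with the cells. Lock a piece into a single spin if it is at an end of its cell or comes within distance $R$ of a perpendicular core. This raises the correlations once more. For the rest of this subsection, $G$ refers to the locked model.

Put $M_\alpha=\limsup_{\alpha'\to\infty}G(\alpha,\alpha')$. Let $M(\mathbf x)$ be its maximum over a cell, or zero if the cell is empty. For a finite union of cells $A$ and $\alpha\in A$,
$$
M_\alpha\le\sum_{\alpha'\in\partial A}G_A(\alpha,\alpha')M_{\alpha'}+\sum_{\substack{\alpha'\in A,\ \alpha''\notin A\\ \text{long bond}}}G_A(\alpha,\alpha')J_{\alpha'\alpha''}M_{\alpha''}, \tag{20}
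$$
where $\partial A$ consists of the spins with a short bond leaving $A$. To obtain this from (3), attach each outgoing long bond to a separate copy of its outer spin, locked to the original, and include that copy in the subgraph. Such a pendant bond multiplies $G_A$ by at most $J_{\alpha'\alpha''}$.

**Good cells.** A *row* is a line of cells along $\mathbf e_1$ or $\mathbf e_2$, and its cores are those running along it. Let $N_{n+1}=N_n^7$, and abbreviate $N=N_n$, $N'=N_{n+1}$.

A row is $0$-bad if it has a core. It is $(n+1)$-bad if the parallel rows within distance $N'$ contain any of the following:

1. fifteen $n$-bad rows at mutual distances greater than $4N$;
2. a row with more than $N$ cores;
3. in the case $N'\le p^{-1/64}$, a core with another parallel core within lattice distance $R$.

Being $n$-bad depends only on rows within distance $2N$. Its probability $P_n$ therefore obeys $P_0\le N_0^{-30}$ and
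$$
P_{n+1}\le(9N'^2P_n)^{15}+\frac{9N'^2}{N!}+9N'^2p(2R+1)^2\,\mathbf 1_{N'\le p^{-1/64}} .
$$
For large $N_0$ and small $p$, induction gives $P_n\le N_n^{-30}$. Call a cell $n$-good if neither of its two rows is $n$-bad, and $n$-bad otherwise. Almost surely, every cell is $n$-good for some $n$.

We claim that every $n$-good cell satisfies
$$
M(\mathbf x)\le\tfrac12\sup_{\mathbf y}M(\mathbf y)\,e^{-|\mathbf x-\mathbf y|/N_n}. \tag{21}
$$
This implies $\sup M\le\frac12\sup M$, hence $M\equiv0$, which is part (ii). For $n=0$ the claim holds because the cell is empty.

**Induction step.** Assume (21) for $n$, and let the cell $\mathbf 0$ be $(n+1)$-good. Unless $M\equiv0$, homogeneity allows us to normalize $\sup_{\mathbf y}M(\mathbf y)e^{-|\mathbf y|/N'}=1$. We must show that $M(\mathbf 0)\le1/2$.

By condition 1, the $n$-bad cells with $|\mathbf y|\le N'$ lie within distance $4N$ of at most fourteen rows of each direction. Call these rows *axes*. By (21), the function $\mathbf y\mapsto M(\mathbf y)e^{-|\mathbf x-\mathbf y|/N}$ can attain a positive maximum only at an $n$-bad cell. It follows that
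$$
M(\mathbf x)\le e^{-N/5}\quad\text{if }|\mathbf x|\le\tfrac34N'\text{ and }\operatorname{dist}(\mathbf x,\text{axes})\ge\tfrac12N^2 . \tag{22}
$$

By condition 2, each cell with $|\mathbf x|\le\frac34N'$ has at most $2NL$ core sites and $CN^2$ locked pieces. It also has at most $N^C$ spins with a short bond to another cell. Indeed, if $N'\le p^{-1/64}$, condition 3 makes every such spin a locked piece. Otherwise the trivial bound $p^{-2}\le N'^{128}$ suffices.

Each axis has two fixed coordinates. Put $N''=\lfloor N'/2000\rfloor$, and choose an integer $\rho\in[N'/4,N'/2]$ that differs by at least $3N''$ from the moduli of all these coordinates, of which there are at most $56$. We show that
$$
M(\mathbf x)\le N^Ce^{-cN}\qquad\text{if }\big||\mathbf x|-\rho\big|\le N. \tag{23}
$$

In view of (22), we may suppose that $\mathbf x$ is within $N^2/2$ of an axis, say one along $\mathbf e_1$. The choice of $\rho$ forces $\big||x_1|-\rho\big|\le N$. Thus the first coordinate of every axis along $\mathbf e_2$ differs from $x_1$ by more than $2N''$.

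Consider the cells with $|y_1-x_1|\le N''$ that lie within $N^2$ of some axis along $\mathbf e_1$. Let $A$ be their connected component containing $\mathbf x$. It is a tube with at most $CN^4$ cells in its cross-section.

Apply (2) inside $A$ with $\chi=\theta r_1/L$ and $0<\theta\le1$. On a locked piece, use the coordinate of its first site. By (10), bonds without a locked end cost at most $C\beta J_*\theta^2/L^2=C\theta^2/L$ per site. The bonds of one locked piece cost $O(\theta^2R^3/L)$, which is at most $\theta^2$ for small $p$. The total cost is at most $C\theta^2N^6N''$. Taking $\theta=cN^{-6}$ gives
$$
G_A(\alpha,\alpha')\le e^{-cN''/N^6}\le e^{-cN} \tag{24}
$$
for $\alpha$ in $\mathbf x$ and $\alpha'$ in a cell with $|y_1-x_1|\ge N''/2$.

Now use (20). By (19), bonds spanning more than $N$ cells contribute at most $N^Ce^{-N}$. The coefficients $1$ and $J_{\alpha'\alpha''}$ of the other terms sum to at most $N^C$. Each of those terms falls into one of two cases.

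- Estimate (24) applies, while $M\le e$.
- The bond leaves through the lateral surface of $A$. Both of its ends are then at least $N^2-N$ from all axes, and (22) applies.

This proves (23).

Finally, apply (20) to the cube $|\mathbf y|\le\rho$, using $G_A\le1$, (19) and (23). We get $M(\mathbf 0)\le N^Ce^{-cN}$, which is below $1/2$ if $N_0$ is a large enough absolute constant. $\square$

### 3.6. Condensate depletion

Here we prove part (iii), with constants that may depend on all five parameters. Put $L_1=p^{-1/2}$. By (ii), we may assume $\beta\ge2L_1$.

Let $\alpha$ be at $s=0$ on its core. Except with probability $O(p^{1/2}\ln^2p)$, no other core comes within distance $\ln^2p$ of the segment $|s|\le L_1$. Apply (2) with
$$
\chi=\theta\max\Big\{0,\ \ln\frac{L_1}{1+|s|+|\tau|}\Big\},\qquad |\tau|\le\beta/2,\quad 0<\theta\le1,
$$
on this core, and $\chi=0$ elsewhere.

The Gaussian cost is at most $C\theta^2\ln L_1$. For two points of the core at space-time distance $d$, with $(s,\tau)$ the one nearer to the origin,
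$$
\cosh\chi_q-1\le \frac{C\theta^2(1+d)^3}{(1+|s|+|\tau|)^2},
$$
and the left-hand side vanishes unless $|s|+|\tau|\le L_1$. Since $D$ decays exponentially, these terms also cost at most $C\theta^2\ln L_1$. Couplings to other cores cost at most $CL_1^3e^{-c\ln^2p}=o(1)$.

Hence $G(\alpha,\alpha')\le CL_1^{-\theta+C\theta^2}$ for distant $\alpha'$. Taking $\theta$ small and averaging over dislocations completes the proof of the Theorem. $\square$

### 3.7. Comparison with the averaged model

In the model of [4], with equal densities of the phases, the energy per particle is
$$
E=\sum_f\big(w_fE^{kin}_f+w_f^2E^{pot}_f\big),\qquad w_{sol}+w_{liq}=1 .
$$
Let $e_0$ be the exact ground-state energy per particle at that density. In any state, $E_f^{kin}\ge0$ and $E_f^{kin}+E_f^{pot}\ge e_0$. Therefore
$$
E\ge(w_{sol}^2+w_{liq}^2)\,e_0 .
$$
If $e_0<0$, every mixture has $E>e_0$. The negative answer of [4] for helium near melting thus holds in that model without either approximation, simply because helium is bound. It says that liquid regions do not form in equilibrium, and leaves open the behavior of dislocations frozen in during growth. The Theorem concerns the latter.

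The two descriptions also differ on the condensate fraction. Equation (73) of [4] gives $n_0\to1$ as the liquid fraction tends to zero. For line defects, part (iii) gives $n_0\to0$, because of one-dimensional phase fluctuations between contacts.

## 4. Conclusion

We have proved that a crystal with dilute random Luttinger-liquid dislocations has a Bose condensate whenever $K>1$. The condensate is present below one constant multiple of $p\ln(1/p)$ and absent above another. For $K\ge2$ and $g^2t/\Delta^2\le J$, both thresholds equal $(J/\kappa)\,p\ln(1/p)$ up to absolute constants. These constants have not been optimized.

The model takes as given the crystal lattice, equal spectra of vacancies and interstitials, and harmonic cores without phase slips. By the Lemma, adding cores of other directions cannot destroy the condensate, but the upper bound has been proved for two directions only.

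For the screw dislocation in hcp $^4$He, simulations give $K\approx5$ in the present convention [7], although the superfluidity of the core is disputed [22]. The Theorem does not decide that question. It shows that, within the model, coherence of the whole sample follows from $K>1$ for a single core, with no minimal dislocation density.

## References

[1] M. Boninsegni, A.B. Kuklov, L. Pollet, N.V. Prokof'ev, B.V. Svistunov, M. Troyer, Phys. Rev. Lett. 97 (2006) 080401.

[2] M. Boninsegni, N.V. Prokof'ev, Rev. Mod. Phys. 84 (2012) 759.

[3] D.V. Fil, S.I. Shevchenko, Supersolid induced by dislocations with superfluid cores, arXiv:2203.09189.

[4] V.I. Yukalov, E.P. Yukalova, Statistical model of a superfluid solid, arXiv:2301.01130.

[5] V.I. Yukalov, E.P. Yukalova, Mesoscopic fluctuations in statistical systems, arXiv:2601.15782.

[6] S.I. Shevchenko, Sov. J. Low Temp. Phys. 13 (1987) 61; 14 (1988) 553.

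[7] M. Boninsegni, A.B. Kuklov, L. Pollet, N.V. Prokof'ev, B.V. Svistunov, M. Troyer, Phys. Rev. Lett. 99 (2007) 035301.

[8] J. Toner, Phys. Rev. Lett. 100 (2008) 035302.

[9] D. Goswami, K. Dasbiswas, C.-D. Yoo, A.T. Dorsey, Phys. Rev. B 84 (2011) 054523.

[10] H. Meier, M. Wallin, S. Teitel, Superfluid transition in a correlated defect network, arXiv:1211.5378.

[11] P. Dario, C. Garban, Phase transitions for the XY model in non-uniformly elliptic and Poisson–Voronoi environments, arXiv:2311.16546.

[12] E. Abbe, L. Massoulié, A. Montanari, A. Sly, N. Srivastava, Math. Stat. Learn. 1 (2018) 227.

[13] C. Garban, T. Spencer, J. Math. Phys. 63 (2022) 093302.

[14] M. Campanino, A. Klein, Commun. Math. Phys. 135 (1991) 483.

[15] J. Ginibre, Commun. Math. Phys. 16 (1970) 310.

[16] A. Messager, S. Miracle-Solé, C. Pfister, Commun. Math. Phys. 58 (1978) 19.

[17] J. Fröhlich, Y.M. Park, Commun. Math. Phys. 59 (1978) 235.

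[18] O.A. McBryan, T. Spencer, Commun. Math. Phys. 53 (1977) 299.

[19] E.H. Lieb, Commun. Math. Phys. 77 (1980) 127; V. Rivasseau, ibid. 77 (1980) 145.

[20] I. Benjamini, R. Pemantle, Y. Peres, Ann. Probab. 26 (1998) 1198.

[21] F.D.M. Haldane, Phys. Rev. Lett. 47 (1981) 1840.

[22] M. de Koning, W. Cai, C. Cazorla, J. Boronat, Absence of off-diagonal long-range order in hcp $^4$He dislocation cores, arXiv:2301.02854; see also the Comment, arXiv:2303.12174.
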